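\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=3pt,topsep=4pt}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Chat}{\hat{\mathcal C}}
\DeclareMathOperator{\interior}{int}

\title[Short proofs for functions with a unique maximum]
{$(\alpha,\beta)$-lineability of functions with a unique maximum:\\
short proofs by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

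\begin{document}
\begin{abstract}
Barbosa, Pellegrino and Raposo recently found the largest dimension of
a linear space of functions with a unique maximum, both in $\Cs_0(M)$
for a connected manifold $M$ and in $\Cs(\R^n)$, and classified the
corresponding $(\alpha,\beta)$-lineability and spaceability
properties. We give short proofs of their three main theorems. One
application of Baire's theorem shows that a proper extension of such a
space forces a local section of its evaluation map. This yields both
the nonextension theorem and the bound $n+1$, without cohomology,
covering dimension or compactifications.
\end{abstract}
\maketitle

\section{Introduction}

How large can a linear space of continuous real functions be if each of
its nonzero members has exactly one point of maximum? The question goes
back to Gurariy and Quarta \cite{GQ}, who found that the largest
dimension is one on a compact interval and two in $\Cs_0(\R)$. Botelho,
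Cariello, F\'avaro, Pellegrino and Seoane-Sep\'ulveda \cite{BCFPS} built
examples from spheres and proved the bound $m$ on compact subsets of
$\R^m$. The bound two in $\Cs(\R)$ was obtained by Bernal-Gonz\'alez,
Cabana-M\'endez, Mu\~noz-Fern\'andez and Seoane-Sep\'ulveda \cite{BCMS},
using decompositions of manifolds and Moore's theorem. For $n\ge2$,
Ara\'ujo and Barbosa \cite{AB} showed that the answer in $\Cs_0(\R^n)$
is $n$ or $n+1$, and conjectured that it is $n$. Barbosa, Pellegrino and
Raposo \cite{BPR} confirmed this as part of three general theorems.
Our purpose is to prove all three more simply.

We keep the terminology of \cite{BPR}. Throughout, $X$ is a Hausdorff
space with at least two points. The space $\Cs(X)$ of continuous real
functions carries the compact-open topology. The supremum norm is used
on the space $\Cs_b(X)$ of bounded members of $\Cs(X)$, and on the space
$\Cs_0(X)$ of those $f\in\Cs(X)$ for which all the sets
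$\{|f|\ge\varepsilon\}$, $\varepsilon>0$, are compact. Let $\Chat(X)$ be
the set of functions in $\Cs_b(X)$ with exactly one point of maximum,
and put $\Chat_0(X)=\Chat(X)\cap\Cs_0(X)$. A linear subspace of $\Cs(X)$
is \emph{admissible} if each of its nonzero members has exactly one
point of maximum. Considering $\pm f$, we see that such a subspace lies
in $\Chat(X)\cup\{0\}$. It contains no nonzero constant.

Let $\alpha\le\beta$ be cardinals. A set $A$ in a vector space is
\emph{$\alpha$-lineable} if $A\cup\{0\}$ contains a subspace of
dimension $\alpha$. It is \emph{$(\alpha,\beta)$-lineable} \cite{FPT}
if, in addition, each such subspace extends to a $\beta$-dimensional
subspace inside $A\cup\{0\}$. It is \emph{$(\alpha,\beta)$-spaceable}
if, moreover, the extension can always be chosen closed.

The first theorem concerns extensions of finite-dimensional subspaces.

\begin{maintheorem}\label{thm:A}
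Let $1\le\alpha<\aleph_0$ and $\beta\ge\alpha$. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A=\Chat_0(X)$, as a subset of $\Cs_0(X)$; or
\item $X$ is a countable union of countably compact sets and
$A=\Chat(X)$, as a subset of $\Cs_b(X)$ or of $\Cs(X)$.
\end{enumerate}
Then $(\alpha,\beta)$-lineability and $(\alpha,\beta)$-spaceability of
$A$ are each equivalent to the condition that $\alpha=\beta$ and $A$ is
$\alpha$-lineable.
\end{maintheorem}

This is slightly more general than \cite[Theorem A]{BPR}, where $X$ is
locally compact in (i) and countably compact in (ii). The next two
statements are \cite[Theorems B and C]{BPR}. Manifolds are nonempty,
Hausdorff, second countable and without boundary, and $\ell_2^d$ is
Euclidean $d$-space.

\begin{maintheorem}\label{thm:B}
Let $M$ be a connected $n$-manifold, $n\ge2$. Put $d(M)=n+1$ if $M$ is
homeomorphic to $S^n$, and $d(M)=n$ otherwise. For cardinals
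$1\le\alpha\le\beta$, the $(\alpha,\beta)$-lineability and the
$(\alpha,\beta)$-spaceability of $\Chat_0(M)$ are each equivalent to
$\alpha=\beta\le d(M)$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $n\ge1$. The set $\Chat(\R^n)\cup\{0\}$ contains a linear isometric
copy of $\ell_2^{n+1}$, but no subspace of dimension $n+2$. For
cardinals $1\le\alpha\le\beta$, the $(\alpha,\beta)$-lineability of
$\Chat(\R^n)$, its $(\alpha,\beta)$-spaceability in $\Cs_b(\R^n)$ and
its $(\alpha,\beta)$-spaceability in $\Cs(\R^n)$ are each equivalent to
$\alpha=\beta\le n+1$.
\end{maintheorem}

Several ideas below come from earlier work. Evaluation maps and their
convex geometry are used in \cite{BCFPS,BCMS,BPR}. The plan for
Theorem~\ref{thm:A} is that of \cite[Section 2]{BPR}: an extension gives
a section through the upper boundary of a convex body, and a radial
deformation rules sections out. The quotient of the sphere of directions
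by the relation ``same maximizer'', and its cover by countably many
closed sets, come from \cite[Proposition 5.1]{BPR}. The exceptional
point and the open-and-closed argument for Theorem~\ref{thm:B} come from
\cite[Lemmas 2.3 and 3.7]{BPR}. The simplification is due to three
changes.
\begin{enumerate}
\item We apply Baire's theorem to that quotient and obtain a section on
some small open set (Proposition~\ref{prop:section}). The bound $n+1$
follows at once. This replaces \v Cech cohomology, the Vietoris--Begle
theorem and the countable closed sum theorem in \cite[Section 5]{BPR}.
\item We deform by the Cantor function instead of a single fold. This
destroys sections on \emph{every} open set, so the same proposition
proves Theorem~\ref{thm:A}. A section along a whole radius, and the
analysis at infinity that produces it \cite[Lemmas 2.3 and 2.6]{BPR},
are no longer needed.
\item On manifolds we apply invariance of domain to the evaluation map
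as well as to its inverse. Compact and noncompact manifolds are then
treated together, with no study of the ends of a punctured manifold.
\end{enumerate}

Apart from elementary topology and convexity, we use three classical
facts. The quotient of a compact Hausdorff space by an equivalence
relation with closed graph is compact Hausdorff
\cite[Chapter I, \S10.4]{Bourbaki}. If countably many closed sets cover
a nonempty compact Hausdorff space, one of them has an interior point
(Baire's theorem \cite[Theorem 48.2]{Munkres}). A continuous injection
between two $n$-manifolds is open (invariance of domain
\cite[Theorem 2B.3]{Hatcher}). No result of \cite{BPR} is assumed.

\section{Proof of Theorem A}\label{sec:A}

A \emph{local section} of a map $F:X\to\R^k$ is a continuous map
$s:O\to X$, defined on a nonempty open set $O\subset\R^k$, such that
$F(s(y))=y$ on $O$. We show that extensions produce local sections, and
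then construct an evaluation map that has none.

\subsection{Evaluation maps and maximizing points}\label{sec:evaluation}

Let $W\subset\Cs(X)$ be admissible, of finite dimension $d\ge1$. An
\emph{evaluation map} of $W$ is a map $\Psi:X\to\R^d$ whose coordinates
form a basis of $W$. Fix one, and let $D$ be the closed convex hull of
$\Psi(X)$. The set $D$ is compact. It has nonempty interior, because
$\langle a,\Psi\rangle$ is nonconstant for every $a\ne0$. The function
\[
 H(a)=\max_{x\in X}\langle a,\Psi(x)\rangle
     =\max_{u\in D}\langle a,u\rangle\qquad(a\in\R^d)
\]
is continuous and subadditive. For $a$ in the unit sphere $S=S^{d-1}$,
let $x_a$ be the maximizer of $\langle a,\Psi\rangle$, and put
\[
 D_a=\{u\in D:\langle a,u\rangle=H(a)\},\qquad Z=\{x_a:a\in S\}.
\]
Recall that $D$ is the closure of its interior, that $\partial D$ is
homeomorphic to $S$, and that $\partial D=\bigcup_{a\in S}D_a$ by the
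supporting hyperplane theorem.

Part (3) of the first lemma is the usual continuity argument for
maximizers; compare \cite[Lemmas 3.4 and 3.5]{BCFPS}.

\begin{lemma}\label{lem:basic}
Let $a,b\in S$.
\begin{enumerate}
\item $\Psi^{-1}(D_a)=\{x_a\}$. Hence $Z=\Psi^{-1}(\partial D)$ is
closed and $\Psi|_Z$ is injective.
\item $x_a=x_b\iff D_a\cap D_b\ne\varnothing\iff H(a+b)=H(a)+H(b)$.
\item If $a_j\to a$ in $S$, then $x_a$ is the only possible cluster
point of $(x_{a_j})$. If every subsequence of $(x_{a_j})$ has a cluster
point, then $x_{a_j}\to x_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This restates the uniqueness of the maximizer.

(2) If $x_a=x_b$, then $\Psi(x_a)\in D_a\cap D_b$. If
$u\in D_a\cap D_b$, then $H(a+b)\ge\langle a+b,u\rangle=H(a)+H(b)$, and
subadditivity gives equality. If equality holds, any point maximizing
$\langle a+b,\Psi\rangle$ maximizes both $\langle a,\Psi\rangle$ and
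$\langle b,\Psi\rangle$, so $x_a=x_b$.

(3) Since $\Psi$ is bounded,
$\langle a,\Psi(x_{a_j})\rangle
=H(a_j)+\langle a-a_j,\Psi(x_{a_j})\rangle\to H(a)$.
Thus every cluster point maximizes $\langle a,\Psi\rangle$ and equals
$x_a$. In particular, a subsequence that stays outside a neighborhood of
$x_a$ has no cluster point.
\end{proof}

Call $U\subset S$ \emph{saturated} if $a\in U$ and $x_b=x_a$ imply
$b\in U$. The first step of the next proof is the standard argument that
a continuous selection of subgradients forces differentiability
\cite[Proposition 2.8]{Phelps}.

\begin{lemma}\label{lem:patch}
Let $U\subset S$ be open and saturated, and let $a\mapsto x_a$ be
continuous on $U$. Then:
\begin{enumerate}
\item $D_a=\{\Psi(x_a)\}$ for every $a\in U$;
\item $V=\{\Psi(x_a):a\in U\}$ is open in $\partial D$, and the
restriction $\sigma:V\to X$ of $(\Psi|_Z)^{-1}$ is continuous.
\end{enumerate}
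\end{lemma}

\begin{proof}
(1) Let $u\in D_a$ and $v=u-\Psi(x_a)$. For small $t>0$ put
$b=(a+tv)/\|a+tv\|\in U$. Since $\Psi(x_b)\in D_b$ and $u\in D_a$,
\[
 \langle a+tv,\Psi(x_b)-u\rangle\ge0\ge\langle a,\Psi(x_b)-u\rangle .
\]
Hence $\langle v,\Psi(x_b)-u\rangle\ge0$. Letting $t\to0$ gives
$-\|v\|^2\ge0$, so $u=\Psi(x_a)$.

(2) Let $u_j\to u$ in $\partial D$, with $u\in V$, and choose
$a_j\in S$ with $u_j\in D_{a_j}$. Every subsequence has a further
subsequence along which $a_j$ converges to some $a\in S$. Then
$u\in D_a$ by continuity of $H$. Since $u$ also lies in $D_b$ for some
$b\in U$, Lemma~\ref{lem:basic}(2) and saturation give $a\in U$. Along
the further subsequence we therefore have $a_j\in U$ eventually, and (1)
gives $u_j\in V$ and $\sigma(u_j)=x_{a_j}\to x_a=\sigma(u)$. As
$\partial D$ is metrizable, both assertions follow.
\end{proof}

\subsection{Local sections from Baire's theorem}

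An open set of directions may have a single maximizer, so Baire's
theorem on $S$ would not suffice. We apply it after identifying
directions with the same maximizer, which makes the resulting open set
saturated.

\begin{proposition}\label{prop:section}
Let $d=k+1\ge2$ and write $\Psi=(F,g)$ with $F:X\to\R^k$. If $Z$ is
covered by countably many countably compact subsets of $X$, then $F$ has
a local section.
\end{proposition}

\begin{proof}
Let $K_1,K_2,\ldots$ be these subsets. The saturated sets
$T_r=\{a\in S:x_a\in K_r\}$ cover $S$. Every sequence in $K_r$ has a
cluster point in $K_r$, so Lemma~\ref{lem:basic}(3) shows that $T_r$ is
closed and that the restriction of $a\mapsto x_a$ to $T_r$ is
continuous.

By Lemma~\ref{lem:basic}(2), the equivalence relation $x_a=x_b$ is given
by the equation $H(a+b)=H(a)+H(b)$, so its graph is closed. The quotient
of $S$ by this relation is thus compact Hausdorff, and the images of the
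$T_r$ form a countable closed cover of it. By Baire's theorem one of
them has an interior point. Taking preimages, we obtain a nonempty open
saturated set $U$ inside some $T_r$. Let $V$ and $\sigma$ be given by
Lemma~\ref{lem:patch}.

Fix $a\in U$. The compact set $\partial D\setminus V$ misses $D_a$, so
there is $\gamma<H(a)$ with
\begin{equation}\label{eq:cap}
 \{u\in\partial D:\langle a,u\rangle>\gamma\}\subset V .
\end{equation}
Let $O$ be the projection of
$\{u\in\interior D:\langle a,u\rangle>\gamma\}$ to the first $k$
coordinates. It is nonempty, open and convex. For $y\in O$, let $z(y)$
be the upper endpoint of the interval $\{z:(y,z)\in D\}$ if the last
coordinate of $a$ is nonnegative, and the lower endpoint otherwise. Then
$(y,z(y))\in\partial D$ and $\langle a,(y,z(y))\rangle>\gamma$, so
$(y,z(y))\in V$ by \eqref{eq:cap}. The function $z$ is concave or convex
on $O$, hence continuous \cite[Theorem 10.1]{Rockafellar}. Therefore
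$s(y)=\sigma(y,z(y))$ is a local section of $F$.
\end{proof}

\subsection{A perturbation without local sections}

Let $w:[0,1]\to[0,1]$ be the Cantor function. We need only that $w$ is
continuous, that $w(0)=0$ and $w^{-1}(\{1\})=\{1\}$, and that $w$ is
injective on no nondegenerate interval.

\begin{theorem}\label{thm:perturbation}
Let $E\subset\Cs(X)$ be admissible, of finite dimension $k\ge1$. Assume
that \textup{(i)} $E\subset\Cs_0(X)$, or that \textup{(ii)} $X$ is a
countable union of countably compact sets. Then some $k$-dimensional
admissible space $E'$ has no proper admissible extension in $\Cs(X)$. In
case \textup{(i)} we can take $E'\subset\Cs_0(X)$.
\end{theorem}

\begin{proof}
Let $F$ be an evaluation map of $E$ and let $C$ be the closed convex
hull of $F(X)$. Choose $c\in\interior C$, with $c=0$ if
$0\in\interior C$. Define $\rho:C\to[0,1]$ and $\psi:C\to C$ by
\[
 \rho(c+ty)=t,\qquad \psi(c+ty)=c+w(t)y
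 \qquad(0\le t\le1,\ y\in\partial C-c).
\]
The continuous surjection $(t,y)\mapsto c+ty$ has compact domain and
identifies only the pairs with $t=0$, so $\rho$ and $\psi$ are well
defined and continuous. Moreover, $\rho\circ\psi=w\circ\rho$, and $\psi$
fixes $\partial C$ pointwise and maps $\interior C$ into itself. Let
$E'$ be the span of the coordinates of $G=\psi\circ F$.

\smallskip\noindent
(1) \emph{The space $E'$ is admissible and $k$-dimensional.}
For a unit vector $a$, let $C_a\subset\partial C$ be the set where
$\langle a,\cdot\rangle$ is largest on $C$. Then $\psi^{-1}(C_a)=C_a$,
so $G^{-1}(C_a)=F^{-1}(C_a)$ is a single point. As $G(X)\subset C$, this
point is the unique maximizer of $\langle a,G\rangle$. In particular
$\langle a,G\rangle\ne0$.

\smallskip\noindent
(2) \emph{In case \textup{(i)}, $E'\subset\Cs_0(X)$.}
If $0\in C$, then $0=c$ or $0\in\partial C$, so $\psi(0)=0$. Thus for
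$\varepsilon>0$ the compact set $\{u\in C:\|\psi(u)\|\ge\varepsilon\}$
never contains $0$. The closed set $\{\|G\|\ge\varepsilon\}$ therefore
lies in the compact set $\{\|F\|\ge\delta\}$ for some $\delta>0$.

\smallskip\noindent
(3) \emph{The map $G$ has no local section.}
The domain of a local section $s$ would be an open subset of $C$, and so
would contain a radial segment $\{c+ty:t\in I\}$, where
$y\in\partial C-c$ and $I\subset(0,1)$ is a nondegenerate interval. The
continuous function $r(t)=\rho(F(s(c+ty)))$ then satisfies
\[
 w(r(t))=\rho(G(s(c+ty)))=t\qquad(t\in I).
\]
Hence $r(I)$ is a nondegenerate interval on which $w$ is injective,
which is impossible.

\smallskip\noindent
(4) \emph{The space $E'$ has no proper admissible extension.}
Otherwise $W=E'\oplus\R g$ is admissible for some $g\notin E'$, with
evaluation map $(G,g)$. We check that its set $Z$ of maximizers
satisfies the hypothesis of Proposition~\ref{prop:section}; this
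contradicts (3). In case (ii) there is nothing to check. In case (i),
the complement of $N=G^{-1}(\{0\})$ is $\sigma$-compact by (2). If the
maximizer of a nonzero function $\langle a,G\rangle+\lambda g$ lies in
$N$, then it is the unique maximizer of $\lambda g|_N$, so it is
determined by the sign of $\lambda$. Thus $Z\cap N$ has at most three
points, and $Z$ lies in a $\sigma$-compact set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Both properties include $\alpha$-lineability, so assume that $A$ is
$\alpha$-lineable. Theorem~\ref{thm:perturbation} gives an
$\alpha$-dimensional subspace of $A\cup\{0\}$ with no proper admissible
extension. Hence both properties fail when $\beta>\alpha$. Both hold
when $\beta=\alpha$, because finite-dimensional subspaces of a Hausdorff
topological vector space are closed.
\end{proof}

\begin{remark}
The proof also gives the finer conclusions of \cite[Theorem 2.8]{BPR}.
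By step (1), the linear map
$T\langle a,F\rangle=\langle a,G\rangle$ preserves maxima, minima and
the points where they occur, so it is an isometry. Given an integer
$m\ge1$, we may replace $w$ by the function equal to $(j+w(mt-j))/m$ on
$[j/m,(j+1)/m]$, $0\le j<m$. It has the required properties and is
within $1/m$ of the identity. For $f=\langle a,F\rangle$ we have
$|\langle a,y\rangle|\le2\|f\|_\infty$ on $C-c$, and so
$\|Tf-f\|_\infty\le2\|f\|_\infty/m$.
\end{remark}

\section{Proof of Theorem B}\label{sec:B}

We must show that the largest admissible dimension in $\Cs_0(M)$ is
$d(M)$. We first place it between $n$ and $n+1$, and then examine the
value $n+1$.

\subsection{Lower and upper bounds}

All our examples follow the pattern of \cite[Theorem 2.1]{BCFPS}.

\begin{lemma}\label{lem:ball}
Let $G:X\to\R^d$ be continuous, with $\|G\|\le1$, and suppose that $G$
takes each value in $S^{d-1}$ exactly once. Then
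$a\mapsto\langle a,G\rangle$ is a linear isometry of $\ell_2^d$ onto an
admissible subspace of $\Cs_b(X)$.
\end{lemma}

\begin{proof}
For $a\ne0$, the Cauchy--Schwarz inequality gives
$|\langle a,G(x)\rangle|\le\|a\|$, and $\langle a,G(x)\rangle=\|a\|$
holds exactly when $G(x)=a/\|a\|$.
\end{proof}

On any Euclidean space, put
\begin{equation}\label{eq:bump}
 B(y)=\max\{0,2-\|y\|\}\,y .
\end{equation}
This continuous map has compact support, fixes the unit sphere
pointwise, and has norm less than one off that sphere.

\begin{lemma}\label{lem:bounds}
Let $M$ be an $n$-manifold, $n\ge1$.
\begin{enumerate}
\item The space $\Cs_0(M)$ has an admissible subspace of dimension $n$.
\item Every admissible subspace of $\Cs(M)$ has dimension at most $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify an open subset of $M$ with $\R^n$, extend $B$ by zero to
$M$, and apply Lemma~\ref{lem:ball}.

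(2) Otherwise there is an admissible subspace of dimension $n+2$. Since
$M$ is $\sigma$-compact, Proposition~\ref{prop:section} gives a
continuous injection of a nonempty open set $O\subset\R^{n+1}$ into $M$.
After shrinking $O$ and composing with a chart, we have a continuous
injection of $O$ into $\R^n\times\{0\}\subset\R^{n+1}$. This contradicts
invariance of domain.
\end{proof}

\subsection{The extremal dimension}

\begin{proposition}\label{prop:sphere}
Let $M$ be a connected $n$-manifold, $n\ge2$. If $\Cs_0(M)$ has an
admissible subspace of dimension $n+1$, then $M$ is homeomorphic to
$S^n$.
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sec:evaluation} for this subspace. We
show that $\Psi$ is a homeomorphism of $M$ onto the topological
$n$-sphere $\partial D$.

By Lemma~\ref{lem:basic}(2), all $a\in S$ with $0\in D_a$ have the same
maximizer. Call it $x_0$; if there is no such $a$, let $x_0$ be any
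point of $M$. The set $U=\{a\in S:x_a\ne x_0\}$ is saturated. It is open
by Lemma~\ref{lem:basic}(3), and nonempty because $x_a\ne x_{-a}$.

Let $a_j\to a\in U$. A subsequence of $(x_{a_j})$ without cluster points
would eventually leave every compact set, so $\Psi(x_{a_j})\to0$ along
it. Then $0\in D$ and
$H(a)=\lim\langle a_j,\Psi(x_{a_j})\rangle=0$. This means $0\in D_a$,
contrary to $x_a\ne x_0$. By Lemma~\ref{lem:basic}(3), $a\mapsto x_a$ is
therefore continuous on $U$.

Lemma~\ref{lem:patch} now gives a continuous injection $\sigma$ of an
open subset of $\partial D$ into $M$, with image $Z\setminus\{x_0\}$.
This nonempty set is open by invariance of domain, and it is closed in
$M\setminus\{x_0\}$. As $n\ge2$, a punctured coordinate ball is
connected, and hence so is $M\setminus\{x_0\}$. Thus the closed set $Z$
contains $M\setminus\{x_0\}$, and $Z=M$.

By Lemma~\ref{lem:basic}(1), $\Psi$ is then a continuous injection of
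$M$ into $\partial D$. It is open, again by invariance of domain. Each
convex set $D_a$ meets the open subset $\Psi(M)$ of $\partial D$ in
exactly one point, and so consists of that point alone. Since these sets
cover $\partial D$, the map $\Psi:M\to\partial D$ is onto, and it is a
homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A homeomorphism $M\to S^n$, if there is one, gives an admissible
subspace of $\Cs_0(M)$ of dimension $n+1$ by Lemma~\ref{lem:ball}.
Together with Lemma~\ref{lem:bounds} and Proposition~\ref{prop:sphere},
this shows that $\Chat_0(M)$ is $\alpha$-lineable exactly when
$\alpha\le d(M)$. Both properties thus fail for $\alpha>d(M)$, and
Theorem~\ref{thm:A}(i) applies for $\alpha\le d(M)$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

The upper bound is contained in Lemma~\ref{lem:bounds}, so only an
example is missing. As in \cite{GQ} and \cite[Lemma 5.2]{BPR}, we start
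by winding a half-line once around a circle. A direct formula takes the
place of the induction and the Tietze extension in \cite{BPR}.

\begin{lemma}\label{lem:example}
For every $n\ge1$, the space $\Cs_b(\R^n)$ has an admissible subspace
linearly isometric to $\ell_2^{n+1}$.
\end{lemma}

\begin{proof}
Write $\R^n=\R\times\R^{n-1}$ and $\R^{n+1}=\R^2\times\R^{n-1}$, where
$\R^0=\{0\}$. With $\theta(t)=2\pi t/(1+t)$, the map
\[
 P(t,y)=\frac{(\cos\theta(t),\,\sin\theta(t),\,y)}{\sqrt{1+\|y\|^2}}
\]
is a continuous bijection of $[0,\infty)\times\R^{n-1}$ onto
$\{(\xi,\eta)\in S^n:\xi\ne0\}$. Indeed, $P(t,y)=(\xi,\eta)$ means that
$y=\eta/\|\xi\|$ and that $\theta(t)\in[0,2\pi)$ is the argument of
$\xi$. With $B$ as in \eqref{eq:bump}, define
\[
 G(t,y)=
 \begin{cases}
 P(t,y),&t\ge0,\\
 (1+t)P(0,y),&-1\le t\le0,\\
 \max\{0,1-|t+2|\}\,(0,0,B(y)),&t\le-1.
 \end{cases}
\]
The formulas agree at $t=0$ and $t=-1$, so $G$ is continuous, and
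$\|G\|\le1$. For $t<0$ we have $\|G(t,y)\|=1$ exactly when $t=-2$ and
$\|y\|=1$, and then $G(t,y)=(0,0,y)$. These are the points of $S^n$
missed by $P$, each taken once. Lemma~\ref{lem:ball} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Lemmas~\ref{lem:example} and~\ref{lem:bounds}(2) give the first
assertion and show that $\Chat(\R^n)$ is $\alpha$-lineable exactly when
$\alpha\le n+1$. All three properties therefore fail for $\alpha>n+1$.
For $\alpha\le n+1$, apply Theorem~\ref{thm:A}(ii) to the
$\sigma$-compact space $\R^n$.
\end{proof}

\begin{remark}
A local section is a topological embedding. By
Proposition~\ref{prop:section}, a $\sigma$-compact space carrying an
admissible subspace of finite dimension $d\ge2$ therefore contains a
homeomorphic copy of $[0,1]^{d-1}$. By monotonicity of covering
dimension, this recovers the bound $d\le m+1$ of
\cite[Proposition 5.1]{BPR} for $\sigma$-compact metrizable spaces of
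covering dimension at most $m$.
\end{remark}

\end{document}
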